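# A short proof of local well-posedness for the KdV equation on a star graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalcante proved that the Korteweg–de Vries equation on a $\mathcal Y$-junction is locally well-posed in $H^s$ for $-\frac12<s<\frac32$, $s\ne\frac12$. We give a short proof of the full theorem that includes all the linear and bilinear estimates. The iteration uses one weighted $L^2$ norm, the traces of derivatives come from Taylor's formula, and the vertex conditions are imposed by adding exponentials. No boundary forcing operator, Riemann–Liouville integral or quoted dispersive estimate is needed.

## 1. Introduction

### 1.1. The problem

A star graph $\mathcal G$ consists of finitely many edges $I_\ell$, each a copy of $\mathbb R^-$ or $\mathbb R^+$, joined at $0$. We consider
$$
\partial_tu_\ell+\partial_x^3u_\ell+\tfrac12\partial_x(u_\ell^2)=0\quad\text{on }I_\ell\times(0,T),\qquad u_\ell(\cdot,0)=\varphi_\ell, \tag{1}
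$$
with finitely many vertex conditions, indexed by $m$:
$$
\sum_\ell B_{m\ell}\,\partial_x^{n_m}u_\ell(0,t)=0\quad\text{on }(0,T),\qquad B_{m\ell}\in\mathbb R,\quad n_m\in\{0,1,2\}. \tag{2}
$$
Sobolev spaces on intervals are defined by restriction, and $H^s(\mathcal G)=\prod_\ell H^s(I_\ell)$. For $s<\frac12$, every $\varphi\in H^s(\mathcal G)$ is called *compatible*. For $s>\frac12$, compatibility means that $\varphi$ satisfies the conditions in (2) with $n_m=0$.

A *solution* is a function $u\in C([0,T];H^s(\mathcal G))$ with
$$
\partial_x^ju_\ell\in C\big(\overline{I_\ell};H^{(s+1-j)/3}(0,T)\big),\qquad j=0,1,2, \tag{3}
$$
that satisfies (1) and (2) in the sense of distributions. Property (3) gives meaning to $u_\ell^2$ and to the traces in (2).

The $\mathcal Y$-junction has edges $\mathbb R^-,\mathbb R^+,\mathbb R^+$. Cavalcante [5] considers two types of conditions at $x=0$, where primes denote $\partial_x$:

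- Type 1: $\ u_1=a_2u_2$, $\ u_1=a_3u_3$, $\ u_1'=b_2u_2'+b_3u_3'$, $\ u_1''=c_2u_2''+c_3u_3''$.
- Type 2: $\ u_1=a_2u_2+a_3u_3$, $\ u_1'=b_2u_2'+b_3u_3'$, $\ u_1''=c_2u_2''$, $\ u_1''=c_3u_3''$.

Write these in the form (2) with $B_{m1}=1$. For either type, the $4\times4$ matrix $\mathbf M(\lambda_1,\dots,\lambda_4)$ of [5] has $m$-th row
$$
\Big(2\sin\big(\tfrac\pi3(\lambda_1-n_m)+\tfrac\pi6\big),\ \ B_{m2}e^{i\pi(\lambda_3-n_m)},\ \ B_{m3}e^{i\pi(\lambda_4-n_m)},\ \ 2\sin\big(\tfrac\pi3(\lambda_2-n_m)+\tfrac\pi6\big)\Big).
$$

**Theorem A** ([5, Theorem 1.1]). *Let $-\frac12<s<\frac32$, $s\neq\frac12$, and impose conditions of type 1 or 2. Suppose that $\mathbf M$ is invertible for some $\lambda_1,\dots,\lambda_4$ with $\max(s-1,0)<\lambda_j<\min(s+\frac12,\frac12)$. Then every compatible $\varphi\in H^s(\mathcal Y)$ has a solution in $C([0,T];H^s(\mathcal Y))$ for some $T>0$, and the data-to-solution map is locally Lipschitz.*

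### 1.2. Earlier proofs

The proof in [5] uses the boundary forcing method of Colliander and Kenig [8] and Holmer [11], and quotes twelve lemmas from those papers. They cover fractional integrals, two analytic families of forcing operators built from the Airy function, trace estimates for the linear operators, and bilinear estimates in modified Bourgain spaces. The contraction takes place in an intersection of six spaces.

Cavalcante and Marques [7] extended the theorem to general star graphs by the same method, and the recent paper [6] takes its local theory from [5]. Angulo Pava and Cavalcante [1] treated different vertex conditions for $s\ge1$, quoting Faminskii's boundary potentials and his linear and bilinear estimates [10]. I know of no earlier proof of Theorem A that avoids the forcing operators.

### 1.3. What is new

Let $\omega=e^{i\pi/3}$. Put $N_\ell=\{\omega,\bar\omega\}$ if $I_\ell=\mathbb R^-$, and $N_\ell=\{-1\}$ if $I_\ell=\mathbb R^+$. Define the constant matrix
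$$
A_{m,(\ell,\nu)}=B_{m\ell}\,\nu^{n_m},\qquad \nu\in N_\ell .
$$

**Theorem 1.** *Let $-\frac12<s<\frac32$, $s\ne\frac12$, and suppose that $A$ is square and invertible. For every $R>0$ there are $T>0$ and a Lipschitz map $\varphi\mapsto u$, from the compatible data with $\|\varphi\|_{H^s(\mathcal G)}\le R$ into $C([0,T];H^s(\mathcal G))$, such that $u$ is a solution of (1)–(2). Real data give real solutions.*

**Theorem 1 implies Theorem A.** We have $e^{i\pi(\lambda-n)}=e^{i\pi\lambda}(-1)^n$ and
$$
2\sin(\alpha-\tfrac{\pi n}3)=ie^{-i\alpha}\omega^n-ie^{i\alpha}\bar\omega^n .
$$
So every column of $\mathbf M$ is a linear combination of the four columns of $A$. If $\mathbf M$ is invertible, then so is $A$. ∎

The contribution of this paper is the proof of Theorem 1, which rests on three simplifications.

1. **One norm.** The weight (4) below is large enough to control both $C_tH^s_x$ and $C_xH_t^{(s+1)/3}$ by Cauchy–Schwarz. It is also small enough to admit the boundary correction. One bilinear estimate, with fixed modulation exponents, covers the whole range of $s$.
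2. **No dispersive estimates for derivative traces.** After a Fourier transform in time the equation is an ODE in $x$. Taylor's formula then bounds the traces of $u_x$ and $u_{xx}$.
3. **Exponentials in place of forcing operators.** One short computation handles both the oscillating and the rapidly decaying boundary modes. The parameters $\lambda_j$ disappear.

Several ingredients are borrowed. Fourier restriction norms are due to Bourgain [4]. Estimate (5) is the computation behind the sharp local smoothing of Kenig, Ponce and Vega [12], and Section 3 uses their Cauchy–Schwarz method [13]. The factor $\Lambda$ in (4) appears in Faminskii's spaces [10]. A minimum of two weights defines a sum of spaces, a device used for another equation by Bejenaru and Tao [2]. Solving the linear boundary problem by a transform in time follows Bona, Sun and Zhang [3] and Faminskii [10]. Extending a decaying exponential by a cutoff follows Erdoğan and Tzirakis [9]. Lemma 3 is a variant of Landau's interpolation inequality.

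Beyond basic Fourier analysis, we use only Schur's test, the $L^2$ Paley–Wiener theorem and the contraction principle. As in [5], uniqueness is obtained only for the fixed point problem that defines the solution.

## 2. The space

Fix $s$ as in Theorem 1. Implicit constants depend only on $s$, the vertex conditions and fixed cutoff functions. Let $\langle y\rangle=(1+y^2)^{1/2}$. We write $\hat f$ for the Fourier transform in all variables, and $\tilde f(x,\tau)=\int e^{-it\tau}f(x,t)\,dt$ for the transform in time alone.

We will substitute $u=e^tU$, which replaces $\partial_t+\partial_x^3$ by
$$
P=1+\partial_t+\partial_x^3 .
$$
The symbol $1+i(\tau-\xi^3)$ has modulus at least $1$, so $P^{-1}$ is a Fourier multiplier on tempered distributions. Put
$$
K=\langle\tau\rangle^{1/3},\qquad L=\langle\tau-\xi^3\rangle,\qquad \Lambda=\langle\xi\rangle+K ,
$$
and note that $\Lambda\sim\langle\xi\rangle+L^{1/3}$. Let $Z$ be the Hilbert space of tempered distributions on $\mathbb R^2$ with norm
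$$
\|f\|_Z^2=\iint W|\hat f|^2\,d\xi\,d\tau,\qquad W=\frac{\Lambda^{2s+1}}{\langle\xi\rangle}\,\min\big(L^{7/6},\Lambda^3\big). \tag{4}
$$
Schwartz functions are dense in $Z$. Near the curve $\tau=\xi^3$, this is the Bourgain norm $X^{s,7/12}$. Where $L\sim\Lambda^3$, the modulation exponent drops to $\frac12$, which is what the boundary correction allows.

If $\tilde f$ is a function that is continuous in $x$ for almost every $\tau$, set
$$
[f]_a=\Big\|K^a\sup_x|\tilde f(x,\tau)|\Big\|_{L^2_\tau}.
$$
Otherwise set $[f]_a=\infty$. By dominated convergence, $[f]_a<\infty$ implies that $x\mapsto f(x,\cdot)$ is bounded and continuous with values in $H^{a/3}(\mathbb R)$.

The substitution $y=\xi^3$ on $|\xi|\ge1$ shows that
$$
\sup_\tau\int\langle\xi\rangle^2L^{-7/6}\,d\xi<\infty. \tag{5}
$$

**Lemma 1.**

(a) *$Z\subset C(\mathbb R_t;H^s(\mathbb R))$, and $\sup_t\|f(\cdot,t)\|_{H^s}+[f]_{s+1}\lesssim\|f\|_Z$.*

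(b) *For fixed $\theta\in C_c^\infty(\mathbb R)$, we have $\|\theta(t)f\|_Z\lesssim\|f\|_Z$ and $\|\theta(t)e^{-t\partial_x^3}\psi\|_Z\lesssim\|\psi\|_{H^s}$.*

*Proof.* (a) At each point, either $\Lambda\sim\langle\xi\rangle$ or $L\sim\Lambda^3$. Hence
$$
W^{-1}\lesssim \Lambda^{-2s-2}\langle\xi\rangle^2L^{-7/6}+\langle\xi\rangle\Lambda^{-2s-4}.
$$
Integrate in $\tau$, using $\Lambda\ge\langle\xi\rangle$ in the first term and $2s+4>3$ in the second. Separately, integrate in $\xi$, using $\Lambda\ge K$ and (5) in the first term and $\langle\xi\rangle\le\Lambda$ in the second. This gives
$$
\int W^{-1}d\tau\lesssim\langle\xi\rangle^{-2s},\qquad \int W^{-1}d\xi\lesssim K^{-2s-2}.
$$
By Cauchy–Schwarz,
$$
\|\langle\xi\rangle^s\hat f\|_{L^2_\xi L^1_\tau}+\|K^{s+1}\hat f\|_{L^2_\tau L^1_\xi}\lesssim\|f\|_Z .
$$
Fourier inversion and dominated convergence give (a).

(b) Replacing $\tau$ by $\tau+\sigma$ multiplies $L$ and $\Lambda^3$ by at most $C\langle\sigma\rangle$. Thus $W(\xi,\tau+\sigma)\lesssim\langle\sigma\rangle^3W(\xi,\tau)$, and Minkowski's inequality gives the first bound. In particular, $W(\xi,\tau)\lesssim L^3W(\xi,\xi^3)\sim L^3\langle\xi\rangle^{2s}$. This gives the second bound, because $\theta(t)e^{-t\partial_x^3}\psi$ has Fourier transform $\hat\theta(\tau-\xi^3)\hat\psi(\xi)$. ∎

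## 3. The bilinear estimate

Let $Y$ be the normed space of tempered distributions $F$ with
$$
\|F\|_Y=[F]_{s-1}+\|P^{-1}\partial_xF\|_Z<\infty .
$$

**Lemma 2.** *$\|uv\|_Y\lesssim\|u\|_Z\|v\|_Z$.*

*Proof.* By Lemma 1(a), multiplication maps $Z\times Z$ continuously into $C_b(\mathbb R_x;L^1_t)$. In particular, $\widetilde{uv}$ is continuous. It is a constant times the convolution of $\tilde u$ and $\tilde v$ in $\tau$. Since $K(\tau+\tau')\lesssim K(\tau)K(\tau')$, Cauchy–Schwarz gives the pointwise bound
$$
K^{s+1}|\widetilde{uv}(x,\tau)|\lesssim[u]_{s+1}[v]_{s+1}.
$$
As $K^{-2}\in L^2_\tau$, it follows that $[uv]_{s-1}\lesssim\|u\|_Z\|v\|_Z$.

To estimate $P^{-1}\partial_x(uv)$, we may assume by density that $u$ and $v$ are Schwartz functions. Write $\zeta_j=(\xi_j,\tau_j)$, and let a subscript $j$ denote evaluation at $\zeta_j$. The weights are even, so by duality it suffices to prove, for $f_j\ge0$,
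$$
\int_{\zeta_0+\zeta_1+\zeta_2=0}Q^{1/2}\prod_{j=0}^2f_j(\zeta_j)\lesssim\prod_{j=0}^2\|f_j\|_{L^2},\qquad Q=\frac{\xi_0^2\,W_0}{L_0^2\,W_1W_2}.
$$
By Cauchy–Schwarz, a region $S$ of the hyperplane contributes an acceptable amount if, for some pair of indices $j\ne j'$,
$$
\operatorname*{ess\,sup}_{\zeta_j}\int \mathbf 1_S\,Q\,d\zeta_{j'}<\infty . \tag{6}
$$
We cover the hyperplane by finitely many such regions.

Since $L\lesssim\min(L^{7/6},\Lambda^3)\le L^{7/6}$, we have
$$
Q\lesssim q^{2s+1}\,\frac{\xi_0^2\langle\xi_1\rangle\langle\xi_2\rangle}{\langle\xi_0\rangle\,L_0^{5/6}L_1L_2},\qquad q=\frac{\Lambda_0}{\Lambda_1\Lambda_2}. \tag{7}
$$
Here $q\le1$, because $\Lambda_0\le\Lambda_1+\Lambda_2$ and $\Lambda\ge2$.

**Case 1: $\min(|\xi_1|,|\xi_2|)\le1$.** By symmetry, assume $|\xi_1|\le1$. Then $\langle\xi_0\rangle\sim\langle\xi_2\rangle$ and $L_1\sim\langle\tau_1\rangle$. Also
$$
\Lambda_0\lesssim\langle\xi_0\rangle L_0^{1/3}\lesssim\Lambda_2L_0^{1/3},\qquad \Lambda_1\gtrsim L_1^{1/3},
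$$
so $q^3\lesssim L_0/L_1$. Let $\varepsilon=(2s+1)/6\in(0,\frac23)$. Then $q^{2s+1}\le q^{3\varepsilon}\lesssim(L_0/L_1)^\varepsilon$, and (7) gives
$$
Q\lesssim\frac{\langle\xi_0\rangle^2}{L_0^{1/6}L_2\,\langle\tau_1\rangle^{1+\varepsilon}} .
$$
For $\{j,j'\}=\{0,2\}$, on the region $L_{j'}\le L_j$ we therefore have
$$
Q\lesssim\langle\xi_{j'}\rangle^2L_{j'}^{-7/6}\,\langle\tau_j+\tau_{j'}\rangle^{-1-\varepsilon}.
$$
Integrating first in $\xi_{j'}$, by (5), and then in $\tau_{j'}$ proves (6).

**Case 2: $|\xi_1|,|\xi_2|\ge1$.** Put $\sigma_j=\tau_j-\xi_j^3$ and
$$
\Omega=3\xi_0\xi_1\xi_2=-(\sigma_0+\sigma_1+\sigma_2),\qquad \gamma=\min(1,|\xi_0|,|\xi_1|,|\xi_2|).
$$
By (7), $Q\lesssim\gamma|\Omega|(L_0L_1L_2)^{-5/6}$. We treat this majorant on the whole hyperplane. It is symmetric in the three indices, so it suffices to verify (6) for it on the region $L_0\ge L_1,L_2$. There $|\Omega|\le3L_0$.

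Fix $\zeta_0$ with $\xi_0\neq0$, and let $\eta=\xi_1-\xi_2$, so that $\Omega=\frac34\xi_0(\xi_0^2-\eta^2)$. We integrate in $\tau_1$ using
$$
\int\langle y\rangle^{-5/6}\langle c-y\rangle^{-5/6}dy\lesssim\langle c\rangle^{-2/3}.
$$
(This integral is bounded by Cauchy–Schwarz. Replacing the brackets by absolute values and rescaling bounds it by $C|c|^{-2/3}$.) It remains to show that
$$
\int_{|\Omega|\le3L_0}\frac{\gamma|\Omega|}{\langle\sigma_0+\Omega\rangle^{2/3}}\,d\eta\lesssim L_0^{5/6}. \tag{8}
$$

Where $|\eta|\le|\xi_0|$, we have $|\Omega|\le|\xi_0|^3$, and so $\gamma|\Omega|\lesssim|\xi_0|^{1/2}L_0^{5/6}$. With $y=(\frac34|\xi_0|)^{1/2}\eta$, this part of (8) is at most a constant times
$$
L_0^{5/6}\sup_{c\in\mathbb R}\int\langle y^2-c\rangle^{-2/3}dy .
$$
The supremum is finite, since $|y^2-c|\ge\big(|y|-\sqrt{\max(c,0)}\big)^2$.

Where $|\eta|\ge|\xi_0|$, we have $|\Omega|\le|\xi_0|\eta^2$. Since $\gamma\le|\xi_0|^{1/2}$,
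$$
\gamma|\Omega|\lesssim|\xi_0\eta|\,L_0^{1/2}\sim|\partial_\eta\Omega|\,L_0^{1/2}.
$$
The substitution $y=\sigma_0+\Omega$ is two-to-one, and it bounds this part of (8) by a constant times
$$
L_0^{1/2}\int_{|y|\le4L_0}\langle y\rangle^{-2/3}dy\lesssim L_0^{5/6}.
$$
This proves (8) and the lemma. ∎

## 4. Traces and boundary modes

The equation itself supplies the traces of derivatives.

**Lemma 3.** *Let $V,G\in Z$ and $F\in Y$ satisfy $PV=G+\partial_xF$ on $\mathbb R^2$. Then*
$$
[\partial_x^jV]_{s+1-j}\lesssim\|V\|_Z+\|G\|_Z+\|F\|_Y,\qquad j=0,1,2.
$$

*Proof.* For almost every $\tau$, the functions
$$
y=\tilde V(\cdot,\tau),\qquad f=\tilde F(\cdot,\tau),\qquad g=\tilde G(\cdot,\tau)
$$
are bounded and continuous, and $(y''-f)'=g-(1+i\tau)y$ in distributions. Hence $y\in C^2$. On any interval of length $h=1/K\le1$, the oscillation of $y''$ is at most
$$
2\|f\|_\infty+h\|g\|_\infty+h^{-2}\|y\|_\infty .
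$$
Taylor's formula for $y(x\pm h)$ now gives
$$
\big|\pm hy'(x)+\tfrac12h^2y''(x)\big|\lesssim\|y\|_\infty+\|g\|_\infty+h^2\|f\|_\infty .
$$
Adding and subtracting, we obtain the same bound for $h^j\|y^{(j)}\|_\infty$, $j=0,1,2$. Multiply by $K^{s+1}$, take the $L^2_\tau$ norm, and apply Lemma 1(a). ∎

For $\operatorname{Im}\tau\le0$, let $k=(1+i\tau)^{1/3}$ be the principal root. Then $|k|\ge1$ and $|\arg k|<\pi/6$, and $|k|=K$ for real $\tau$. If $\nu\in\{-1,\omega,\bar\omega\}$, then $\nu^3=-1$ and $\operatorname{Re}(\nu k)$ has the same sign as $\operatorname{Re}\nu$. Consequently
$$
(1+i\tau+\partial_x^3)e^{\nu kx}=0,\qquad |e^{\nu kx}|\le1\qquad\text{for }\nu\in N_\ell,\ x\in\overline{I_\ell}. \tag{9}
$$

We extend these exponentials to the whole line. Fix a real Schwartz function $\rho$ with $\rho(y)=e^y$ for $y\le0$. For $r=\delta+i\mu$ with $\delta\neq0$, set
$$
E_r(x)=r^{-1}\partial_x\big(e^{i\mu x}\rho(\delta x)\big).
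$$
Then $E_r(x)=e^{rx}$ whenever $\delta x\le0$.

**Lemma 4.** *If $\nu^3=-1$ and $\tilde z(x,\tau)=E_{\nu k(\tau)}(x)\,h(\tau)$, then $\|z\|_Z\lesssim\|K^{s+1}h\|_{L^2}$.*

*Proof.* Fix $\tau\in\mathbb R$, and write $r=\nu k=\delta+i\mu$ and $\xi=\mu+\delta\eta$. Then
$$
|\hat E_r(\xi)|=\frac{|\xi|\,|\hat\rho(\eta)|}{K|\delta|},\qquad \Lambda\lesssim K\langle\eta\rangle,
$$
and
$$
L=|(i\xi)^3-r^3|\le|i\xi-r|\,\Lambda^2\lesssim|\delta|K^2\langle\eta\rangle^3 .
$$
Taking real parts in $r^3=-1-i\tau$ gives $\delta(3K^2-4\delta^2)=1$. So either $|\delta|\ge K/2$ or $|\delta|K^2\le1$. Use the bound on $\Lambda$ in the first case and the bound on $L$ in the second. In both cases,
$$
\min(L^{7/6},\Lambda^3)\lesssim|\delta|K^2\langle\eta\rangle^4 .
$$
Since $\xi^2/\langle\xi\rangle\le\Lambda$ and $d\xi=|\delta|\,d\eta$, all powers of $\delta$ cancel:
$$
\int W|\hat E_r|^2d\xi\lesssim K^{2s+2}\int\langle\eta\rangle^{2s+6}|\hat\rho(\eta)|^2d\eta\lesssim K^{2s+2}.
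$$
Multiply by $|h(\tau)|^2$ and integrate in $\tau$. ∎

The last lemma is a textbook fact [14, Chapter 1]. We include a proof for completeness.

**Lemma 5.** *The map $g\mapsto g^+=\mathbf 1_{t>0}\,g$ is bounded on $H^a(\mathbb R)$ for $|a|<\frac12$. It is bounded on $\{g\in H^a(\mathbb R):g(0)=0\}$ for $\frac12<a<\frac32$.*

*Proof.* On the Fourier side the map is $\frac12(1-i\mathcal H)$, where $\mathcal H$ is the Hilbert transform. For $0\le a<\frac12$, the operator $|\tau|^a\mathcal H|\tau|^{-a}-\mathcal H$ has kernel $(|\tau/\sigma|^a-1)/(\pi(\tau-\sigma))$. It is bounded on $L^2$ by Schur's test with weight $|\sigma|^{-1/2}$, because
$$
\int\frac{\big||y|^{\pm a}-1\big|}{|y-1|\,|y|^{1/2}}\,dy<\infty .
$$
This proves the claim for $0\le a<\frac12$, and duality extends the map to $-\frac12<a<0$. For $\frac12<a<\frac32$, use the identity $(g^+)'=(g')^++g(0)\delta_0$, which extends from Schwartz functions by density. ∎

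## 5. The linear problem

From now on $U,F,\varphi$ are tuples indexed by the edges. Their norms are summed over the edges.

**Proposition 6.** *Suppose that $A$ is invertible. There is a linear map $(\varphi,F)\mapsto U=\mathcal L(\varphi,F)$, defined for compatible $\varphi$ and $F_\ell\in Y$, with*
$$
\|U\|_Z\lesssim\|\varphi\|_{H^s(\mathcal G)}+\|F\|_Y ,
$$
*such that $PU_\ell=\partial_xF_\ell$ on $I_\ell\times(0,1)$, $U_\ell(\cdot,0)=\varphi_\ell$ on $I_\ell$, and $U$ satisfies (2) and (3) with $T=1$. If $\varphi$ and $F$ are real, then so is $U$.*

*Proof.* Write $D=\|\varphi\|_{H^s(\mathcal G)}+\|F\|_Y$.

*Step 1: solve on the line.* Identify $\varphi_\ell$ with its extension of least $H^s(\mathbb R)$ norm. This extension is linear and preserves real functions. Fix a real $\theta\in C_c^\infty(\mathbb R)$ equal to $e^{-t}$ on $[0,1]$, and set
$$
\psi_\ell=\varphi_\ell-(P^{-1}\partial_xF_\ell)(\cdot,0),\qquad V_\ell=P^{-1}\partial_xF_\ell+\theta(t)e^{-t\partial_x^3}\psi_\ell .
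$$
Then $V_\ell(\cdot,0)=\varphi_\ell$ and $PV_\ell=\partial_xF_\ell+G_\ell$, where $G_\ell=(\theta+\theta')e^{-t\partial_x^3}\psi_\ell$ vanishes for $0<t<1$. Lemma 1 gives $\|V\|_Z+\|G\|_Z\lesssim D$. Lemma 3 then gives $[\partial_x^jV_\ell]_{s+1-j}\lesssim D$ for $j=0,1,2$. In particular, $V$ satisfies (3).

*Step 2: measure the error at the vertex.* Let
$$
g_m=\sum_\ell B_{m\ell}\,\partial_x^{n_m}V_\ell(0,\cdot)\in H^{(s+1-n_m)/3}(\mathbb R).
$$
The exponent lies in $(-\frac12,\frac12)$ unless $n_m=0$ and $s>\frac12$. In that case it lies in $(\frac12,\frac56)$, each $V_\ell$ is continuous on $\mathbb R^2$, and $g_m(0)=0$ by compatibility. So in every case Lemma 5 gives
$$
\|g_m^+\|_{H^{(s+1-n_m)/3}}\lesssim D .
$$

*Step 3: cancel the error.* Define
$$
(h_{\ell\nu})=-A^{-1}\big(k^{-n_m}\widehat{g_m^+}\big)_m,\qquad \tilde z_\ell(x,\tau)=\sum_{\nu\in N_\ell}E_{\nu k}(x)\,h_{\ell\nu}(\tau),\qquad U=V+z .
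$$
Then $\|K^{s+1}h_{\ell\nu}\|_{L^2}\lesssim D$, so $\|z\|_Z\lesssim D$ by Lemma 4. For $x\in\overline{I_\ell}$,
$$
\partial_x^j\tilde z_\ell(x,\tau)=\sum_{\nu\in N_\ell}(\nu k)^je^{\nu kx}h_{\ell\nu}(\tau).
$$
By (9), $Pz_\ell=0$ on $I_\ell\times\mathbb R$. By (9) and dominated convergence, $z$ satisfies (3). At the vertex,
$$
\sum_\ell B_{m\ell}\,\partial_x^{n_m}\tilde z_\ell(0,\tau)=k^{n_m}(Ah)_m=-\widehat{g_m^+}.
$$
So the left side of (2) for $U$ is $g_m-g_m^+$, which vanishes for $t>0$.

*Step 4: the initial value is unchanged.* By the Paley–Wiener theorem, an $L^2$ function is supported in $[0,\infty)$ exactly when its Fourier transform lies in the Hardy space of the lower half-plane. Hence a multiplier that is bounded and holomorphic on $\operatorname{Im}\tau\le0$ preserves support in $[0,\infty)$. The same holds in every $H^a(\mathbb R)$, by convolution with mollifiers supported in $[0,\infty)$.

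For $x\in I_\ell$, the function $z_\ell(x,\cdot)$ is a linear combination of the multipliers $k^{-n_m}e^{\nu kx}$ applied to the $g_m^+$. These multipliers are holomorphic, and they are bounded by (9). Thus $z_\ell=0$ on $I_\ell\times(-\infty,0)$. Since $z_\ell\in C(\mathbb R_t;H^s)$, also $z_\ell(\cdot,0)=0$ on $I_\ell$.

Finally, suppose that $\varphi$ and $F$ are real. Then so are $V$ and the $g_m^+$. Since $k(-\tau)=\overline{k(\tau)}$, conjugating the system for $h$ gives $h_{\ell\bar\nu}(-\tau)=\overline{h_{\ell\nu}(\tau)}$. Together with $\overline{E_r}=E_{\bar r}$, this shows that $z$ is real. ∎

## 6. Proof of Theorem 1

Fix a real $\chi\in C_c^\infty(\mathbb R)$ equal to $-\frac12e^t$ on $[0,1]$, and define
$$
\Phi_\varphi(U)=\mathcal L\big(\varphi,(\chi(t)U_\ell^2)_\ell\big).
$$
By Proposition 6, Lemma 2 and Lemma 1(b), there is a constant $C$ such that
$$
\|\Phi_\varphi(U)-\Phi_{\psi}(V)\|_Z\le C\|\varphi-\psi\|_{H^s(\mathcal G)}+C\big(\|U\|_Z+\|V\|_Z\big)\|U-V\|_Z
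$$
for all compatible $\varphi,\psi$ and all tuples $U,V$ in $Z$. Also $\Phi_0(0)=0$.

Let $\|\varphi\|_{H^s(\mathcal G)}\le\varepsilon_0:=1/(8C^2)$. Then $\Phi_\varphi$ maps the ball $\|U\|_Z\le1/(4C)$ into itself and is a contraction there with constant $\frac12$. Its fixed point $U$ depends on $\varphi$ with Lipschitz constant $2C$, and it is real if $\varphi$ is real. On $I_\ell\times(0,1)$ it satisfies
$$
PU_\ell=-\tfrac12e^t\partial_x(U_\ell^2).
$$
Hence the restriction of $u=e^tU$ to the edges is a solution of (1)–(2) with $T=1$. By Lemma 1(a), $\varphi\mapsto u$ is Lipschitz into $C([0,1];H^s(\mathcal G))$.

For data of norm at most $R$, put $\kappa=\min(1,\varepsilon_0/R)$ and $\varphi^\kappa(x)=\kappa^2\varphi(\kappa x)$. Since $s>-\frac12$, we have $\kappa^3\langle\kappa\xi\rangle^{2s}\le\kappa^2\langle\xi\rangle^{2s}$. Therefore
$$
\|\varphi^\kappa\|_{H^s(\mathcal G)}\le\kappa\|\varphi\|_{H^s(\mathcal G)}\le\varepsilon_0 .
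$$
Each condition in (2) involves derivatives of a single order, so scaling preserves both (2) and compatibility. Let $u^\kappa$ be the solution constructed above for $\varphi^\kappa$. Then
$$
u(x,t)=\kappa^{-2}u^\kappa(x/\kappa,\,t/\kappa^3)
$$
solves (1)–(2) with $T=\kappa^3$. Since $\kappa$ is the same for all data in the ball, $\varphi\mapsto u$ is Lipschitz. This proves Theorem 1, and with it both parts of Theorem A. ∎

**Remark (the hypothesis on the $\mathcal Y$-junction).** The vectors $(1,\omega,\omega^2)$ and $(1,\bar\omega,\bar\omega^2)$ form a basis of the plane $y_0-y_1+y_2=0$. For type 1, eliminating these two modes reduces $Ah=0$ to
$$
a_2h_2=a_3h_3,\qquad (a_2+b_2+c_2)h_2+(b_3+c_3)h_3=0 ,
$$
where $h_2,h_3$ are the coefficients on the two positive edges. So $A$ is invertible exactly when
$$
a_2a_3+a_3(b_2+c_2)+a_2(b_3+c_3)\neq0 .
$$
For type 2, exchange $a_j$ and $c_j$. Now take $b_j=\beta_j$, with $(a_j,c_j)=(\alpha_j,1/\alpha_j)$ for type 1 and $(a_j,c_j)=(1/\alpha_j,\alpha_j)$ for type 2. In both cases the condition becomes
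$$
1+\alpha_2^{-2}+\alpha_3^{-2}+\beta_2/\alpha_2+\beta_3/\alpha_3\ne0 .
$$
Thus Corollaries 1.1 and 1.2 of [5] follow as well.
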